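# Cluster size of tilted polar molecules in one-dimensional tubes near the critical angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study polar molecules in any finite planar array of tubes as the tilt angle φ approaches the critical value φ_c at which the repulsion within a tube vanishes. We prove that the classical sequence of clustered phases does not terminate. A unit cell needs at least of order (φ−φ_c)^{−1/2} molecules per tube, and cells of this order reach the ground state energy to any fixed relative accuracy. For two tubes we show, without assuming periodicity, that ground states consist of clusters of this size separated by empty gaps. With quantum fluctuations, the ground state is strongly modulated on the scale of the tube spacing, and the number of molecules per wavelength saturates at the order of the dipolar length divided by the tube spacing.

## I. Introduction

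Competing interactions can replace macroscopic phase separation by domains of finite size. Examples are electronic microemulsions [1] and the stripes of tilted dipolar gases [2]. Knap, Berg, Ganahl and Demler [3] found a tunable case in polar molecules confined to parallel tubes. They numerically minimized the classical energy of up to eight tubes, using unit cells with q ≤ 8 molecules per tube, and observed that q grows as φ approaches φ_c. Their simulations of two tubes showed that the clusters survive quantum fluctuations.

They left open how this growth ends. Either infinitely many clustered phases appear, or a crystal with some finite q separates from the vacuum. Related work on this geometry treats complexes of a few molecules [4–6]. To our knowledge, neither this alternative nor the growth law of q has been settled.

Here we decide the alternative for every finite number of tubes, obtain the growth exponent, and find its quantum cutoff. The mechanism is an exact cancellation that makes the edge energy of every uniform self-bound phase negative.

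Our passage to a continuum functional follows the treatment of Kac potentials [7] and the local density approximation for Riesz gases [8]. Domain formation in other nonlocal functionals has been proved using reflection positivity [9] or a repulsive barrier in the kernel [10]. We use neither. All proofs are given in the Supplementary Material.

## II. Setup and scaling limit

Consider n ≥ 2 tubes with spacing δ, each with mean density ρ. The molecules have mass m and dipole moment μ. The dipoles lie in the plane of the array at an angle φ to the tubes. With δ as unit of length and μ²/δ³ as unit of energy,

$$
H=-\kappa\sum_{\alpha,i}\partial_{\alpha i}^2+\sum_{\alpha,\;i<j}\frac{\varepsilon}{|x_{\alpha i}-x_{\alpha j}|^3}-\sum_{\alpha<\beta}\sum_{i,j}U_{\beta-\alpha}(x_{\beta j}-x_{\alpha i}),
\tag{1}
$$

$$
U_y(x)=\frac{3(x\cos\phi+y\sin\phi)^2-x^2-y^2}{(x^2+y^2)^{5/2}} .
$$

Here κ = ħ²δ/(2mμ²), and ε = 1 − 3cos²φ ≃ 2√2(φ−φ_c) is nonnegative. As in Ref. [3], molecules in one tube are impenetrable, so their statistics plays no role. The classical model has κ = 0. We write e for the ground state energy per molecule in the thermodynamic limit.

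Define a density scale ν by

$$
\varepsilon\nu^2+\kappa\nu=1,\qquad\text{so that}\qquad \tfrac12\le \frac{\nu}{\min(\varepsilon^{-1/2},\kappa^{-1})}\le1 .
\tag{2}
$$

The *scaling limit* is ν → ∞ with A = εν² ∈ [0,1] fixed and ρ/ν → 0. It includes every fixed ρ. The case A = 1 is the classical approach to φ_c, and A = 0 is the quantum system at φ_c. Positive constants c, C depend only on n and A unless stated otherwise.

Let f(u) be the ground state energy per length of one tube at density u, with Hamiltonian −(1−A)Σ∂² + AΣ|x_i−x_j|^{−3}. Thus f = ζ(3)u⁴ for A = 1 and f = π²u³/3 for A = 0. Densities νu_α(x) will be shown to have energy ν²𝓔[u], where

$$
\mathcal E[u]=\sum_\alpha\int f(u_\alpha)\,dx-\sum_{\alpha<\beta}\iint u_\alpha(x)\,U_{\beta-\alpha}(x'-x)\,u_\beta(x')\,dx\,dx'
\tag{3}
$$

and U is evaluated at φ_c. Put 𝓜[u] = Σ_α∫u_α. We compare two binding energies per molecule.

- b_n is the supremum of −𝓔/𝓜 over nonnegative, compactly supported step functions with the same mass in every tube.
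- b_n⁰ is the largest binding energy of a macroscopic mixture of *uniform* phases. The phases may have different compositions, provided the total masses of the tubes agree.

**Theorem 1.** *For every n ≥ 2 and A ∈ [0,1], e/ν → −b_n in the scaling limit, and*

$$0<b_n^0<b_n<\infty .$$

*For n = 2 and A = 1, one has b₂⁰ = (4/9)[2/(9ζ(3))]^{1/2} ≈ 0.191 and 1.024 < b₂/b₂⁰ < 1.32.*

The strict inequality comes from the identity

$$
U_y(\tau+y\cot\phi)=G_y''(\tau),\qquad
G_y(\tau)=\frac{\sin^2\!\phi}{y^2}\,\frac{\tau^2}{\sqrt{(\tau+y\cot\phi)^2+y^2}},
\tag{4}
$$

which is checked by differentiation. The double zero of G_y means that a uniform phase can be cut parallel to the dipoles at no cost. This is the analogue, for tubes, of the pole-free surfaces of magnetostatics. A molecule at the cut feels only half of the bulk attraction, so the cut can then relax to a negative energy.

## III. Classical limit

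Here ν = ε^{−1/2}, and Theorem 1 gives e ≃ −b_n ε^{−1/2}. Small unit cells cannot reach this energy.

**Theorem 2.** *Let κ = 0 and n ≥ 2.*

*(a) Consider any macroscopic mixture of vacuum and periodic crystals with at most q molecules per tube in a unit cell. The periods and positions are arbitrary, and the tubes hold equal total numbers. Its energy per molecule is at least*

$$
-(1+\varepsilon/2)^{3/2}\,b_n^0\,\varepsilon^{-1/2}-Cq .
\tag{5}
$$

*In the scaling limit it can therefore be a ground state only if q ≥ cε^{−1/2}.*

*(b) For every η > 0 there is a C_η such that, in the scaling limit, a crystal of density ρ with q ≤ C_η ε^{−1/2} has energy per molecule below e + ηε^{−1/2}.*

No finite list of values of q describes the approach to φ_c, even if coexistence with vacuum is allowed. This excludes the second scenario of Ref. [3].

For two tubes we can describe the exact ground states. Take a configuration with a bounded number of molecules per unit length. Call it *b-stable* if deleting any finite set of M molecules raises its energy by at least bM. Every ground state at chemical potential −b is b-stable.

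**Theorem 3.** *Let n = 2 and κ = 0. There are positive constants w, R, c, C, ε₀ such that the following holds for every b-stable configuration with 0 < ε < ε₀ and b ≥ 1.02 b₂⁰ ε^{−1/2}.*

*(a) In each tube, every interval of length R contains an empty open interval of length w.*

*(b) Define a cluster as a maximal run of molecules in one tube with spacings below w. Every cluster has at most Cε^{−1/2} molecules. If the configuration is nonempty and either finite or periodic, the mean cluster size is at least cε^{−1/2}.*

Since b₂ > 1.024 b₂⁰, the hypothesis covers a range of chemical potentials with nonempty ground states. We show below that it also covers every periodic ground state at fixed ρ once ε is small. Clusters thus remain of bounded length and grow by becoming denser.

## IV. Quantum mechanical analysis

Quantum fluctuations destroy crystalline order, so we detect clusters through the structure factor. For N molecules per tube it is

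$$
S(k)=\frac1{nN}\sum_\alpha\Big\langle\Big|\sum_je^{-ikx_{\alpha j}}\Big|^2\Big\rangle .
$$

An uncorrelated uniform gas has S = 1 away from k = 0.

**Theorem 4.** *For every n ≥ 2 and A ∈ [0,1] there are 0 < k₁ < k₂ < ∞ with the following property. For large ν, every state whose energy per molecule is at most −ν(b_n+b_n⁰)/2 obeys*

$$
c\,\nu\le\int_{k_1}^{k_2}S(k)\,dk\le C\,\nu .
\tag{6}
$$

*In particular, this holds for ground states of long systems in the scaling limit.*

The lower bound cannot come from the separation of a uniform liquid from vacuum, which adds weight only near k = 0. Equation (6) describes a density modulation with amplitude of order ν and wavelength of order δ. The number of molecules per wavelength therefore scales as

$$
q\sim\min\Big\{(\phi-\phi_c)^{-1/2},\ \frac{m\mu^2}{\hbar^2\delta}\Big\}.
\tag{7}
$$

At φ_c the classical system collapses. The quantum system instead keeps a modulation with q of order 1/κ.

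## V. Experimental implications

The parameter γ of Ref. [3] satisfies 1/κ = 2γ/(ρδ). Its values at ρδ = 0.5 give 1/κ ≈ 27, 198 and 253 for NaK, NaCs and LiCs. These molecules can thus reach large ν.

Equation (7) predicts that the integrated weight of S(k) near k ∼ 1/δ grows as (φ−φ_c)^{−1/2} and levels off when φ−φ_c is of order κ². It fixes these scales but not their prefactors. The model (1) applies while the spacing inside a cluster, of order δ/ν, exceeds the transverse width of a tube.

## VI. Conclusions and Outlook

For any finite array, the negative edge energy of uniform phases forces the classical unit cell to grow at least as (φ−φ_c)^{−1/2}. For two tubes this is the actual cluster size. Zero-point motion cuts off the growth.

We have not proved that ground states are periodic, or that q passes through every integer. Nor have we excluded that the large clusters bind weakly to one another. For n ≥ 3 or κ > 0 we obtain the modulation (6), but not empty gaps. Our constants depend on n, so the results do not conflict with the phase separation reported in Ref. [3] for infinitely many tubes.

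## Supplementary Material

*A single tube.*—Let e₁(M,L) be the lowest energy of M molecules between hard walls at distance L, for the Hamiltonian that defines f. Repeating this box with corridors of width D costs at most ζ(3)AM²/D³ per copy. The usual subadditivity argument [11] shows that f = lim e₁/L exists and is convex, and that

$$
(L+D)\,f\Big(\frac M{L+D}\Big)\le e_1(M,L)+\frac{\zeta(3)AM^2}{D^3}.
\tag{8}
$$

Rescaling lengths shows that the corresponding energy for the couplings in Eq. (1) is νe₁(M,νL).

The free fermion energy, and Jensen's inequality for the distances between k-th neighbors, give

$$f(u)\ge\zeta(3)Au^4+\tfrac{\pi^2}{3}(1-A)u^3 .$$

Hence u² ≤ C(f+u). The kernels U_y are integrable, so also

$$
\mathcal E[u]\ge\tfrac12\sum_\alpha\int f(u_\alpha)-C\mathcal M[u].
\tag{9}
$$

In particular b_n is finite.

Scaling gives f(u) = u³h(Au,1−A), where h is the energy per molecule at unit density as a function of the two couplings. The function h is nondecreasing, concave and homogeneous of degree one. Therefore

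$$f(u)\le C(u^3+u^4),\qquad f(u/\lambda)\ge\lambda^{-4}f(u)\quad(\lambda\ge1).$$

Moreover, f is differentiable for u > 0. Convexity of f makes its left derivative at most its right derivative, and concavity of h gives the reverse inequality.

*Lower bound on the energy.*—Fix a small ℓ and let ν ≥ ℓ^{−3}. Choose a partition of unity Σχ_j² = 1, with χ_j supported in [jℓ, (j+1)ℓ+ℓ²] and Σχ_j′² ≤ Cℓ^{−4}.

Assign a molecule at x to the cell [jℓ,(j+1)ℓ) with probability χ_j(x)². If N_{αj} molecules of tube α are assigned to cell j, set u_α = N_{αj}/(νℓ) on that cell. For κ = 0, simply assign each molecule to the cell containing it. Writing 𝔼 for the average over positions and assignments, we claim that

$$
\frac{\langle H\rangle}{\nu^2}\ge\mathbb E\Big\{\mathcal E[u]-C\ell\sum_\alpha\int\big(f(u_\alpha)+u_\alpha\big)\Big\}.
\tag{10}
$$

The constant does not depend on ℓ or on the number of molecules. There are three sources of error.

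1. Multiply the wave function by Π_iχ_{j(i)}(x_i) for each assignment j(·). By the IMS localization formula [12], the energies of these functions sum to ⟨H⟩ plus at most Cκℓ^{−4} per molecule. This error is at most Cℓν²𝓜.

2. Drop the repulsion between molecules assigned to different cells, and apply Eq. (8) with a corridor of physical width ℓ². Each group then has energy at least
$$\nu^2\ell\Big[(1+2\ell)^{-3}f(u_\alpha)-\frac{Cu_\alpha^2}{\nu^2\ell^5}\Big].$$

3. A molecule lies within 2ℓ of every point of its cell. Both |U_y′| and ε^{−1}|U_y − U_y|_{φ_c}| are bounded by C(1+|x|)^{−3}, and ε ≤ ℓ. By Young's inequality, replacing the inter-tube energy by that in Eq. (3) costs at most Cℓν²Σ∫u_α².

Together with u² ≤ C(f+u), this proves Eq. (10). For states with ⟨H⟩ ≤ 0, Eqs. (9) and (10) imply

$$
\mathbb E\sum_\alpha\int\big(f(u_\alpha)+u_\alpha^2\big)\le C\mathcal M,\qquad
\frac{\langle H\rangle}{\nu^2}\ge\mathbb E\,\mathcal E[u]-C\ell\mathcal M .
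\tag{11}
$$

Since 𝓔 ≥ −b_n𝓜 and ν𝓜 is the number of molecules, e/ν ≥ −b_n − Cℓ.

*Upper bound on the energy.*—Take admissible step functions u with −𝓔/𝓜 close to b_n. Divide their support into intervals I of length at most ℓ on which all u_α are constant. In tube α, put νu_α|I| + O(1) molecules into the single-tube ground state of the left fraction 1−ℓ of I. Choose the rounding so that all tubes hold the same number q of molecules.

As ν → ∞, the energy within the intervals is

$$\nu^2\sum_\alpha\int(1-\ell)\,f\Big(\frac{u_\alpha}{1-\ell}\Big)+o(\nu^2).$$

The repulsion between different intervals is O(εν²) = O(1) at fixed ℓ. The inter-tube energy agrees with Eq. (3) up to O(ℓν²).

Repeat this state with period q/ρ. The period diverges, so the interaction with other copies is o(ν²) per copy. Letting ν → ∞ and then ℓ → 0 proves e/ν → −b_n. Because q = ν∫u₁ + O(1), the same construction proves Theorem 2(b).

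*Negative edge energy.*—Equation (4) gives G_y′(±∞) = ±sin²φ/y², and hence ∫U_y = 2sin²φ/y². At φ_c, a uniform phase with densities a = (a₁,…,a_n) thus has energy per length

$$
g(a)=\sum_\alpha f(a_\alpha)-\frac43\sum_{\alpha<\beta}\frac{a_\alpha a_\beta}{(\beta-\alpha)^2}.
$$

For a probability vector p, let ϑ(p) = min_{t≥0} g(tp)/t, where the quotient is zero at t = 0. The bounds on f show that the minimum exists and that ϑ is continuous. By definition, −b_n⁰ is the convex envelope of ϑ at p̄ = (1/n,…,1/n). It is negative because f(u) = o(u²) at small u.

By Carathéodory's theorem the envelope is attained by a finite mixture:

$$\bar p=\sum_i\theta_ip^i,\qquad -b_n^0=\sum_i\theta_i\vartheta(p^i),\qquad\theta_i>0 .$$

Some component has ϑ(pⁱ) < 0. Since f ≥ 0, that component occupies at least two tubes.

Now let a have at least two positive entries, and form a parallelogram by setting u_α = a_α on [α cot φ_c, α cot φ_c + L]. As G_y(0) = 0,

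$$
\int_0^L\!\!\int_0^LG_y''(t'-t)\,dt\,dt'=G_y(L)+G_y(-L)=\frac{4L}{3y^2}+O(L^{-1}).
$$

Thus 𝓔 = g(a)L + O(1/L), with no constant term.

Choose an occupied tube α. In its middle, the attractive potential due to the other tubes tends to

$$\Phi_\infty=\frac43\sum_{\beta\ne\alpha}\frac{a_\beta}{(\beta-\alpha)^2}>0 .$$

At its left end the potential tends to Φ_∞/2, because G_y′(0) = 0. The potential is Lipschitz uniformly in L. For some fixed d > 0 and all large L, it is therefore smaller by at least Φ_∞/4 on the leftmost interval of length d than on a central interval of length d.

Move a density s from the first interval to the second. The inter-tube energy is linear in u_α, so 𝓔 changes by at most

$$
-\tfrac14\Phi_\infty s\,d+d\,\big[f(a_\alpha+s)+f(a_\alpha-s)-2f(a_\alpha)\big].
$$

The bracket is o(s). A small fixed s thus lowers 𝓔 by some Δ > 0 independent of L, and leaves the mass in each tube unchanged.

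Realize each component of the optimal mixture as a parallelogram of mass θ_i𝓜, and place the parallelograms far apart. A component with ϑ = 0 can be spread so thinly that its energy is negligible. Relax one component with ϑ < 0 as above. Then

$$\mathcal E\le-b_n^0\mathcal M-\Delta+o(1)\qquad(\mathcal M\to\infty).$$

Any sufficiently large finite 𝓜 gives b_n > b_n⁰.

*Crystals with small unit cells.*—Let a classical crystal have period P and q_α ≤ q molecules of tube α per cell. By Jensen's inequality, the repulsion per cell in that tube is at least ζ(3)εq_α⁴/P³. Comparing a sum with an integral gives, for every x and P,

$$
\Big|\sum_{k\in\mathbb Z}U_y(x+kP)-\frac1P\int U_y\Big|\le\int|U_y'| ,
\qquad \int U_y=\frac{4}{3y^2}\Big(1+\frac\varepsilon2\Big).
$$

Put a_α = q_α/(νP) and λ = 1 + ε/2. The energy per length is then at least

$$\nu^2\lambda^2\,g(a/\sqrt\lambda)-Cq\,\nu\sum_\alpha a_\alpha .$$

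Averaging over the mixture and using the definition of b_n⁰ gives Eq. (5). Comparison with e = −(b_n + o(1))ε^{−1/2} completes Theorem 2.

*Explicit bounds for two tubes.*—Take n = 2 and A = 1. Measure the two densities u, v in units of ρ₀ = [2/(9ζ(3)ε)]^{1/2}, and write b = 2ρ₀B/9. The continuum energy plus b times the number of molecules is (2ρ₀²/9)F_B, where

$$
F_B=\int\big[u^4+v^4+B(u+v)-u\,Tv\big]dx,
$$

$$
Tv(x)=\int W(x'-x)v(x')\,dx',\qquad W(x)=\frac92\,\frac{1+2\sqrt2\,x}{(1+x^2)^{5/2}} .
$$

Here ∫W = 6. The inequality u⁴ + v⁴ − 6uv ≥ −2(u+v) is an equality at u = v = 1. Uniform phases therefore bind up to B = 2, which is the stated value of b₂⁰.

For a better state, let u = t on [1/2, 7/2], let u = 3t/4 on the rest of [0,4], and let u vanish elsewhere. Set v(x) = u(x − 1/√2). Define Γ(τ) = (3/4)[G₁(τ) + G₁(−τ)]. Equation (4) gives ∫uTv = 6t²Q, with

$$
Q=\tfrac9{16}\Gamma(4)+\tfrac1{16}\Gamma(3)+\tfrac38\big[\Gamma(\tfrac72)-\Gamma(\tfrac12)\big].
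$$

The four values of Γ are, in this order, 3.98710, 2.97093, 3.48111 and 0.20215. Hence Q > 3.658. Also ∫u = 15t/4 and ∫u⁴ = (849/256)t⁴. Optimizing t gives

$$
\frac{b_2}{b_2^0}\ge\frac{Q^{3/2}}{(15/4)\,(849/256)^{1/2}}>1.024 .
$$

Next we bound the norm of T on L². In terms of modified Bessel functions, for k > 0,

$$|\hat W(k)|^2=9\big[(k^2K_2)^2+8(k^2K_1)^2\big].$$

The derivative of the bracket is 6k³K₁(2K₁ − 3kK₀). Since K₀ is log-convex, K₁/K₀ decreases, so this derivative changes sign once. The tabulated values [13]

$$K_0(0.9)=0.48673,\quad K_1(0.9)=0.71653,\quad K_0(1)=0.42102,\quad K_1(1)=0.60191$$

place the maximum in [0.9, 1]. On that interval k²K₂ = k²K₀ + 2kK₁ decreases and is below 1.685, while k²K₁ increases and is below 0.602. Therefore

$$
\|T\|^2<52 .
\tag{12}
$$

It follows that ∫uTv ≤ (√52/2)∫(u²+v²). Thus F_B ≥ 0 whenever B ≥ 2(√52/6)^{3/2}, and b₂/b₂⁰ < 1.32. This completes Theorem 1.

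*Empty gaps.*—The hypothesis of Theorem 3 is B ≥ 2.04. Constants in this part are independent of b, ε, ℓ and R.

*Step 1: density bound.* Let M be the largest number of molecules of one tube in a unit interval. Every molecule feels an attraction of at most CM. Stability under its deletion bounds the repulsion it feels by the same amount. If M ≥ 2, some pair is at distance at most 1/(M−1), so ε(M−1)³ ≤ CM. Hence M ≤ Cν. The same comparison then shows that all spacings are at least c/ν.

*Step 2: the potential on a stretch without gaps.* Define

$$\Phi(x)=\frac{9}{2\rho_0}\sum_jU_1(x_{2j}-x).$$

Stability gives Φ ≥ 2.04 at every molecule of tube 1, and Step 1 gives |Φ′| ≤ C. Fix w so that Cw ≤ 0.02.

Suppose an interval J of length R ≥ w contains no empty open interval of length w in tube 1. Then Φ ≥ 2.02 throughout J. We derive a contradiction for large R, which we take to be a multiple of a small cell length ℓ.

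*Step 3: upper bound on F.* Let Y be the molecules of both tubes in J. Let u, v be their step densities, in units of ρ₀, on cells tiling J. These densities are bounded by Step 1.

The attraction between Y and the remaining molecules is at most Cν², because (1+|x−x′|)^{−3} has a bounded integral over J × Jᶜ. Stability under deletion of Y therefore gives E(Y) + b|Y| ≤ Cν². By Eq. (10),

$$
F_{2.04}[u,v]\le F_B[u,v]\le C+C\ell R .
\tag{13}
$$

*Step 4: lower bound on F.* At distance d from the ends of J we have |Tv − Φ| ≤ Cℓ + C(1+d)^{−2}. For small ℓ, it follows that z = Tv − 2 is nonnegative on J outside two boundary layers of bounded width.

For z = 4s³ ≥ 0 and any u ≥ 0,

$$zu-u^4\le3s^4\le2s^3+s^6=\frac z2+\frac{z^2}{16}.$$

All integrands are bounded in the boundary layers, so

$$
F_{2.04}\ge\int_J\Big[v^4+2.04\,v-\frac z2-\frac{z^2}{16}\Big]dx-C .
$$

Put ω = v − 0.85 on J and ω = 0 elsewhere. On J,

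$$z=3.1+T\omega+O\big((1+d)^{-3}\big).$$

Moreover ∫_J Tω = 6∫ω + O(1), and Eq. (12) gives ∫_J(Tω)² ≤ 52∫ω². Consequently

$$
\int_J\Big[\frac z2+\frac{z^2}{16}\Big]\le\int_J\big[2.150625+5.325\,\omega+3.25\,\omega^2\big]+C .
$$

Substituting ω = v − 0.85 yields

$$
F_{2.04}\ge\int_J\big[v\,(v^3-3.25\,v+2.24)+0.0275\big]dx-C .
$$

The cubic exceeds −0.0152 for all v ≥ 0, and it is positive for v ≥ 1.5. The integrand therefore exceeds 0.004, and F_{2.04} ≥ 0.004R − C.

This contradicts Eq. (13) if we choose ℓ small, then R large, and finally ε small enough that ν ≥ ℓ^{−3}. Inverting x and exchanging the tubes leaves H unchanged, so tube 2 has gaps as well. This proves part (a).

*Step 5: cluster sizes.* A cluster has length at most R, so Step 1 bounds its size by Cν.

Conversely, each molecule feels an attraction of at least b ≥ cν. Molecules beyond a sufficiently large fixed distance R₁ supply less than half of it. So at least cν molecules of the other tube lie within R₁ of the left end of each cluster. Left ends in one tube are at least w apart, so this counts any molecule at most 2R₁/w + 1 times. The number of clusters is therefore at most C/ν times the number of molecules, which proves part (b).

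*Periodic ground states at fixed density.*—The classical ground state energy per length is convex and symmetric in the two tube densities. At (ρ,ρ) it therefore has a supporting plane with slopes (−b,−b). A periodic ground state of density ρ then minimizes, per unit length, the energy plus b times the number of molecules. It is b-stable, since otherwise we could lower this quantity by deleting widely spaced translates of a finite set.

The supporting plane also gives, for ρ′ > ρ,

$$b\,(\rho'-\rho)\ge\rho\,e(\rho)-\rho'e(\rho').$$

Take ρ′ = (ρν)^{1/2} and apply Theorem 1 at both densities. This gives b ≥ (b₂ − o(1))ν, which exceeds 1.02 b₂⁰ν for small ε. Hence Theorem 3 applies.

*Structure factor.*—Let u be the random step densities in Eq. (11), so that 𝓜 = nN/ν. Let ū_α be the convolution of u_α with a normalized Gaussian σ of unit width. Convexity gives ∫f(ū_α) ≤ ∫f(u_α). The ū_α have equal masses, so the definition of b_n⁰ gives ∫g(ū(x))dx ≥ −b_n⁰𝓜.

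In Fourier space, the inter-tube terms of 𝓔[u] and ∫g(ū) differ by the multipliers

$$\hat U_y(k)-\hat U_y(0)\,\hat\sigma(k)^2 .$$

These are bounded and continuous, and they vanish at k = 0 and as |k| → ∞. Given θ > 0, choose k₁ and k₂ so that their moduli are below θ outside the band k₁ ≤ |k| ≤ k₂. Then

$$
\mathcal E[u]\ge-b_n^0\mathcal M-C\theta\sum_\alpha\int u_\alpha^2-C\sum_\alpha\int_{k_1}^{k_2}|\hat u_\alpha|^2dk .
$$

By hypothesis, ⟨H⟩/ν² ≤ −(b_n+b_n⁰)𝓜/2. Since b_n > b_n⁰, Eq. (11) gives, for small θ and ℓ,

$$
c\mathcal M\le\mathbb E\sum_\alpha\int_{k_1}^{k_2}|\hat u_\alpha|^2dk\le C\mathcal M .
\tag{14}
$$

It remains to replace u_α by the microscopic density ρ_α(x) = Σ_jδ(x−x_{αj}). Choose a Schwartz function ξ whose Fourier transform equals one on [−k₂,k₂]. Each molecule lies within 2ℓ of every point of its cell, so

$$|\xi*(\rho_\alpha/\nu-u_\alpha)|\le C_\xi\,\ell\,(1+|x|)^{-2}*u_\alpha .$$

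By Young's inequality, the Fourier transforms of ρ_α/ν and u_α differ on the band by at most C_ξℓ‖u_α‖₂ in L². The band was fixed before ℓ, so we may make C_ξℓ as small as needed. By Eq. (11), the bounds (14) then hold for ρ_α/ν, with new constants. Multiplying by ν²/(nN) gives Eq. (6) and proves Theorem 4.
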